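\documentclass[journal,twocolumn,letterpaper]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Stopping Redundancy of MDS Codes\\ Equals the Single-Exclusion Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{stopping redundancy} of a linear code is the least number of parity checks with which iterative decoding corrects every erasure pattern of size below the minimum distance. Schwartz and Vardy conjectured that for an $[n,k,d]$ MDS code this number is determined by $n$ and $d$. Han and Siegel conjectured, more precisely, that it equals the \emph{single-exclusion number} $S(n,d-2)$. Han, Siegel, and Roth proved this for $d\leq 5$, and asymptotically in two ranges in which $d$ or $k$ is $o(\sqrt n)$.

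We prove both conjectures for all linear MDS codes. We also study the common value. For each $k\geq 2$ and all sufficiently large $n$, it is exactly $\ceil{\frac{2}{2k+1}\binom nk}$. For all $n$ and $k$, it exceeds the Tur\'an number $T(n,d-1,d-2)$ by a factor of at most $1+132/k$, and the order $1/k$ is best possible.
\end{abstract}

\section{Introduction}

An iterative erasure decoder can be strengthened by giving it redundant parity checks. The stopping redundancy measures how many checks it needs before it corrects all the erasure patterns that the minimum distance guarantees to be correctable.

To be precise, let $\C$ be an $[n,k,d]$ linear code, and let $H$ be a parity-check matrix for $\C$, whose rows may be linearly dependent. A set $X$ of coordinates is a \emph{stopping set} if no row of $H$ has exactly one nonzero entry in $X$. Iterative decoding fails exactly when the erased positions include a nonempty stopping set \cite{di}. Write $s(H)$ for the least size of such a set. Supports of codewords are stopping sets, so $s(H)\leq d$.

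\begin{definition}[\cite{sv}]
The \emph{stopping redundancy} $\rho(\C)$ is the least number of rows in a parity-check matrix $H$ for $\C$ with $s(H)=d$.
\end{definition}

From now on, $\C$ is a linear MDS code, so $d=n-k+1$, and we assume $1\leq k<n$. Schwartz and Vardy \cite{sv} conjectured that $\rho(\C)$ is then a function of $n$ and $d$ alone.

Three combinatorial quantities enter the problem. An \emph{$(n,s,t)$-Tur\'an system} is a family of $t$-subsets of an $n$-set, called \emph{blocks}, with a block inside every $s$-subset. An \emph{$(n,s,t)$-covering design} is a family of $s$-subsets, also called blocks, with every $t$-subset inside a block. Their least sizes are denoted by $T(n,s,t)$ and $C(n,s,t)$. Complementation gives $T(n,s,t)=C(n,n-t,n-s)$. The third quantity is due to Han and Siegel \cite{hs06}.

\begin{definition}
An \emph{$(n,t)$-single-exclusion (SE) system} is a family of $t$-subsets of an $n$-set such that every subset $X$ with $1\leq|X|\leq t+1$ satisfies $|X\setminus B|=1$ for some member $B$. The \emph{SE number} $S(n,t)$ is the least size of such a family.
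\end{definition}

It is known \cite{sv}, \cite{hs07} that
\begin{equation}\label{sandwich}
T(n,d-1,d-2)\leq\rho(\C)\leq S(n,d-2),
\end{equation}
and it was conjectured in \cite{hs06} that the second inequality is always an equality. Building on \cite{hs07}, Han, Siegel, and Roth \cite{hsr} proved this for $d\leq5$. They also showed that $\rho(\C)\sim S(n,d-2)$ as $n\to\infty$ if $d=o(\sqrt n)$, or if $k=o(\sqrt n)$ and $k\to\infty$. Their method is to show that the two ends of \eqref{sandwich} are close, and they noted that this cannot work for fixed $k$. In that case they placed $S(n,n-k-1)/\binom nk$ asymptotically between $1/(k+1/2)$ and $1/k$, and asked whether $1/k$ is the limit.

Related work has appeared under other names. The number $S(n,n-k-1)$ is the least number of circuits that represent the Horn function of the rank-$k$ uniform matroid on $n$ elements. In that setting, B\'erczi, Boros, and Makino \cite{bbm} obtained the lower bound $\binom nk/(k+1/2)$ and an asymptotically matching construction for $k=2$. Results on connected coverings \cite{fr}, \cite{ckmr} imply that the two ends of \eqref{sandwich} differ by less than a factor of two. The order of magnitude of $T(n,t+1,t)$ was determined by Pikhurko \cite{pik}, and his constant was improved by Gao, Kuang, Pikhurko, and Wang \cite{gkpw}.

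In this paper we prove that
\begin{equation}\label{main}
\rho(\C)=S(n,d-2)
\end{equation}
for every linear MDS code (Theorem~\ref{thm:main}). This settles both conjectures. The proof does not pass through Tur\'an numbers. It shows that the rows of $H$ can be replaced, one for one, by rows of minimum weight.

We then ask for the value of \eqref{main}. For all $n$ and $k$, we show (Theorem~\ref{thm:uniform}) that
\[
S(n,d-2)\leq\Bigl(1+\frac{132}{k}\Bigr)T(n,d-1,d-2).
\]
So the two ends of \eqref{sandwich} are asymptotically equal whenever $k\to\infty$, whatever the rate of the code. For fixed $k\geq2$ and all large $n$, we show (Corollary~\ref{cor:exact}) that
\[
S(n,n-k-1)=\ceil{\frac{2}{2k+1}\binom nk}.
\]
In particular, the limit asked about in \cite{hsr} is $1/(k+1/2)$ for every $k\geq2$.

The paper is organized as follows. Section~\ref{sec:upper} proves the two upper bounds on $S(n,t)$. Section~\ref{sec:lower} gives the matching lower bound for fixed $k$. Section~\ref{sec:conj} proves \eqref{main}; that proof is short and uses only the preliminaries at the start of Section~\ref{sec:upper}. Section~\ref{sec:end} lists what remains open, and two technical lemmas are proved in the appendices.

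\section{Upper Bounds on $S(n,t)$}\label{sec:upper}

We first restate the definition of an SE system in terms of complements. Let $N$ be an $n$-set, whose elements we call \emph{points}, and let $[A]^i$ denote the family of $i$-subsets of a set $A$.

\begin{definition}
Let $\F$ be a family of subsets of $N$. A set $Y\subseteq N$ is \emph{closed} under $\F$ if no $A\in\F$ has $|A\setminus Y|=1$. The family is \emph{$k$-spreading} if $N$ is the only closed set with at least $k$ points.
\end{definition}

The word ``spreading'' is borrowed from work on triple systems \cite{bn}. Since $X\setminus B=(N\setminus B)\setminus(N\setminus X)$, a family of $(n-k-1)$-sets is an SE system exactly when its complements form a $k$-spreading family. Thus $S(n,n-k-1)$ is the least size of a $k$-spreading family of $(k+1)$-sets. We call the members of such families blocks as well.

Each $(k+1)$-set contains $k+1$ sets of size $k$, so
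\begin{equation}\label{trivial}
T(n,n-k,n-k-1)=C(n,k+1,k)\geq\frac1{k+1}\binom nk.
\end{equation}

\subsection{Bounds from Tur\'an Systems}

It is proved in \cite[Theorem~1.1]{gkpw} that $T(n,r+1,r)\leq\frac{4}{r+2}\binom nr$ for all $n>r\geq1$. Together with the trivial case $r=0$ and complementation, this gives
\begin{align}
T(n,r+1,r)&\leq\frac4{r+1}\binom nr, && 0\leq r<n,\label{turan}\\
C(n,h,h-1)&\leq\frac4h\binom n{h-1}, && 1\leq h\leq n.\label{cover}
\end{align}

Our first construction adds a few blocks to a smallest covering design. Like the recursions in \cite{hsr} and \cite{pik}, it cuts an ordered set at one of its elements. We use a covering design on one side of the cut and a Tur\'an system on the other, and each saves a factor of order $k$.

\begin{construction}\label{con:one}
Let $N=\{1,\ldots,n\}$ with $n\geq k+2$, and let $h=\ceil{k/2}$. For each $m$ with $h<m\leq n-k+h-1$, let $\mathcal P_m$ be a smallest $(m-1,h,h-1)$-covering design on $\{1,\ldots,m-1\}$, and let $\mathcal Q_m$ be a smallest $(n-m,k-h+1,k-h)$-Tur\'an system on $\{m+1,\ldots,n\}$. Put
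\[
\mathcal R=\bigcup_m\bigl\{P\cup\{m\}\cup Q: P\in\mathcal P_m,\ Q\in\mathcal Q_m\bigr\},
\]
and let $\mathcal R'$ be the image of $\mathcal R$ under $i\mapsto n+1-i$. Fix a $k$-subset $K$ of $\{1,\ldots,h\}\cup\{n-h+1,\ldots,n\}$, and put $\mathcal K=\{K\cup\{z\}:z\in N\setminus K\}$. Finally, let $\mathcal D$ be a smallest $(n,k+1,k)$-covering design, and put
\[
\F=\mathcal D\cup\mathcal R\cup\mathcal R'\cup\mathcal K\subseteq[N]^{k+1}.
\]
\end{construction}

\begin{proposition}\label{prop:one}
The family $\F$ in Construction~\ref{con:one} is $k$-spreading.
\end{proposition}

\begin{proof}
Let $Y$ be closed with $|Y|\geq k$. Some block of $\mathcal D$ contains $k$ points of $Y$ and therefore lies in $Y$. Hence $|Y|\geq k+1$.

Let $m$ be the $h$-th smallest point of $Y$. At least $k-h+1$ points of $Y$ exceed $m$, so $m\leq n-k+h-1$. Suppose that $m>h$. Some $P\in\mathcal P_m$ contains the $h-1$ points of $Y$ below $m$, and its remaining point is outside $Y$. Some $Q\in\mathcal Q_m$ lies in $Y$. Then $P\cup\{m\}\cup Q$ has exactly one point outside $Y$, a contradiction. So $m=h$, that is, $\{1,\ldots,h\}\subseteq Y$.

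The same argument with $\mathcal R'$ gives $\{n-h+1,\ldots,n\}\subseteq Y$. Thus $K\subseteq Y$, and the blocks of $\mathcal K$ force $Y=N$.
\end{proof}

\begin{theorem}\label{thm:uniform}
For all $1\leq k<n$,
\[
S(n,n-k-1)\leq\Bigl(1+\frac{132}k\Bigr)T(n,n-k,n-k-1).
\]
\end{theorem}

\begin{proof}
Write $T$ for the Tur\'an number in the statement. If $n=k+1$, then $S(n,0)=T=1$, so assume $n\geq k+2$. We bound the size of $\F$ in Construction~\ref{con:one}.

We have $|\mathcal D|=T$ and $h(k-h+1)\geq k(k+1)/4$. Counting $k$-sets by their $h$-th smallest point, and using \eqref{trivial}--\eqref{cover}, we get
\begin{align*}
|\mathcal R|&\leq\frac{16}{h(k-h+1)}\sum_m\binom{m-1}{h-1}\binom{n-m}{k-h}\\
&\leq\frac{64}{k(k+1)}\binom nk\leq\frac{64}{k}\,T.
\end{align*}
The same bound holds for $\mathcal R'$.

It remains to show that $|\mathcal K|=n-k\leq4T/k$. For $k=1$ this follows from $T\geq n/2$. For $k\geq2$, the ratio $\binom nk/(n-k)$ is nondecreasing in $n$, because $(n+1)(n-k)\geq(n-k+1)^2$. At $n=k+2$ it equals $(k+1)(k+2)/4$. So \eqref{trivial} gives $T\geq(n-k)(k+2)/4$.
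\end{proof}

\subsection{Recurrent Bounds for Fixed $k$}

Fix $k\geq2$. We call $k$-sets \emph{edges}, and a family of edges a \emph{$k$-graph}. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. Our families are built from pairs of blocks that share an edge.

\begin{definition}
A \emph{kite} consists of two blocks $K\cup\{a\}$ and $K\cup\{b\}$, where the \emph{core} $K$ is a $k$-set and the \emph{tips} $a,b$ are distinct points outside $K$. Its \emph{edges} are the $2k+1$ sets of size $k$ that lie in one of the two blocks. Its \emph{chords} are the $k$-subsets of $K\cup\{a,b\}$ that contain both tips. A \emph{perfect system} on a set $M$ with $|M|\geq k+2$ is a collection of kites whose edge sets partition $[M]^k$ and whose blocks form a $k$-spreading family on $M$.
\end{definition}

If a set is closed under the blocks of a kite and contains one of its edges, then it contains all $k+2$ points of the kite, and hence every chord.

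Given distinct points $v_1,\ldots,v_{k+2\ell}$, the \emph{path} along them consists of the kites with cores $\{v_{2i+1},\ldots,v_{2i+k}\}$ and tips $v_{2i+k+1},v_{2i+k+2}$, for $0\leq i<\ell$. The last $k$ points of each kite form a chord of that kite, and also the core of the next kite if there is one. Every edge of kite $i$ has $v_{2i+1}$ or $v_{2i+2}$ as its first point. It follows that the kites are edge-disjoint, and that the last $k$ points of the path do not form an edge of any of them. A closed set containing an edge of kite $i$ contains all $v_j$ with $j>2i$.

We first show that perfect systems exist, with no control over the number of points.

\begin{lemma}\label{lem:seed}
There are perfect systems on arbitrarily large sets.
\end{lemma}

\begin{proof}
Let $\ell\geq k+2$. On $\mathbb Z_{2\ell}$, take the $\ell$ kites with cores $\{2i+1,\ldots,2i+k\}$ and tips $2i+k+1,2i+k+2$. Any two of them that meet lie on a common path, so they are edge-disjoint. Let $Z$ be the $k$-graph formed by their edges. A set that is closed under these kites and contains an edge of $Z$ contains all $2\ell$ points.

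For $0\leq i<k$, let $g_i$ be the greatest common divisor, over all $i$-sets, of the number of edges of $Z$ containing the set. By the theorem of Glock, K\"uhn, Lo, and Osthus \cite{gklo} (see also \cite[Theorem~2.2]{kcol}), $[N]^k$ can be partitioned into copies of $Z$ if $n$ is large and $g_i$ divides $\binom{n-i}{k-i}$ for $0\leq i<k$. These conditions hold when $n-k+1$ is a large multiple of $k!\,g_0\cdots g_{k-1}$. Fix such a partition, and let $\F$ consist of the blocks of all its kites.

Let $M$ be inclusion-minimal among the sets that are closed under $\F$ and have at least $k$ points. For each edge in $M$, the copy of $Z$ containing that edge lies in $M$. Thus $|M|\geq2\ell$, and the kites inside $M$ partition $[M]^k$.

Let $Y\subseteq M$ be closed under these kites, with $|Y|\geq k$. A block of $\F$ with $k$ points in $Y$ belongs to a kite inside $M$, so $Y$ is closed under all of $\F$. By minimality, $Y=M$. Hence the kites inside $M$ form a perfect system.
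\end{proof}

Next we pass from a perfect system on $m$ points to a system on about $4m$ points. We color the old points \emph{inner} and the new points \emph{outer}, and define the \emph{level} of a set to be its number of inner points. Let $G$ be a colored $k$-graph with no edge of level $k$. For a set $f$ of points, let $\deg_G(f)\in\mathbb Z^k$ be the vector whose $j$-th entry, $0\leq j<k$, counts the edges of level $j$ that contain $f$. Put $\tau(G)=\deg_G(\emptyset)$, and let $\uu_0,\ldots,\uu_{k-1}$ be the unit vectors.

We use the following case of Keevash's partite decomposition theorem \cite[Theorem~7.8]{k2}, in the form given in \cite[Theorem~3.2]{kcol}.

\begin{lemma}[Keevash]\label{lem:keevash}
Let $\Gamma$ be a colored $k$-graph with edges of each of the levels $0,\ldots,k-1$ and none of level $k$. There is $c>0$ such that the following holds for all large $n$. Let $G$ be a colored $k$-graph on $n$ points, at least $n/5$ of each color, with no edge of level $k$. Suppose that
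\begin{enumerate}
\item[(i)] each $(k-1)$-set lies in at most $cn$ of the $k$-sets of level less than $k$ that are missing from $G$;
\item[(ii)] for each set $f$ of points of $G$, the vector $\deg_G(f)$ is an integer combination of vectors $\deg_\Gamma(g)$, where $g$ has the same size and level as $f$.
\end{enumerate}
Then $G$ can be partitioned into color-preserving copies of $\Gamma$.
\end{lemma}

Here (ii) is the divisibility condition of \cite{kcol}, and (i) implies its typicality condition. Indeed, every level below $k$ has density $1-O(c)$ in $G$. Any $s$ sets of size $k-1$ are all extended to edges of $G$ by all but $s(cn+k)$ points of a given color, unless one of the extensions has level $k$, in which case no such point exists.

We use $2k-1$ colored kites, which we call \emph{standard}. For $0\leq j<k$, the kite $F_j$ has a core of level $j$ and two outer tips. For $1\leq j<k$, the kite $F'_j$ has a core of level $j-1$ and two inner tips. In both cases the blocks have level $j$, and
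\begin{equation}\label{tau}
\begin{aligned}
\tau(F_j)&=2j\,\uu_{j-1}+(2k+1-2j)\,\uu_j,\\
\tau(F'_j)&=\tau(F_j)-\uu_{j-1}+\uu_j.
\end{aligned}
\end{equation}
The vectors $\tau(F_j)$ are triangular, so they form a basis of $\mathbb R^k$. Let $w\in\mathbb Z^k$ have entries $w_j=\binom kj3^{k-j}$. These are the asymptotic proportions of the levels when a quarter of the points are inner. The next two lemmas are proved in Appendices~\ref{app:cone} and~\ref{app:gadget}.

\begin{lemma}\label{lem:cone}
We have $w=\sum_jx_j\tau(F_j)$ with all $x_j>0$. Moreover, there is $B=B(k)$ with the following property. If $v=\sum_jy_j\tau(F_j)$ is an integer vector whose coordinate sum is divisible by $2k+1$, and all $y_j\geq B$, then $v$ is a sum of vectors $\tau(F)$ of standard kites, with repetitions allowed.
\end{lemma}

\begin{lemma}\label{lem:gadget}
There is a colored $k$-graph $\Gamma$, which is an edge-disjoint union of standard kites, such that:
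\begin{enumerate}
\item[(a)] every set that is closed under these kites and contains an edge of $\Gamma$ has at least $k$ inner points;
\item[(b)] $\tau(\Gamma)=\lambda w$ for some positive integer $\lambda$;
\item[(c)] if $a,b\geq0$, $a+b\geq1$, and $a\leq j\leq\min\{k-1,k-b\}$, then $\uu_j$ is an integer combination of vectors $\deg_\Gamma(g)$, where $g$ has $a$ inner and $b$ outer points.
\end{enumerate}
\end{lemma}

In the construction below, copies of $\Gamma$ lead every closed set into the old system, and paths lead it out again. Laying down a sparse connecting structure and then completing it with a decomposition theorem is an approach used for Euler tours in \cite{gjko}.

\begin{construction}\label{con:two}
Fix $\Gamma$ from Lemma~\ref{lem:gadget}. Let $\varepsilon\in(0,1)$ be small in terms of $k$, and let $m_0$ be large in terms of $k$ and $\varepsilon$. Suppose that an $m$-set $U$ with $m\geq m_0$ carries a perfect system, and that $|n-4m|\leq\varepsilon m$. Let $N$ consist of $U$ and $n-m$ outer points. Let $r\in\{0,\ldots,2k\}$ be the remainder of $\binom nk$ modulo $2k+1$.

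\emph{Step 1.} Take all kites of the perfect system on $U$ except one, $F^*$.

\emph{Step 2.} Reserve $(2k+1)(k+2)+2(k+1)$ outer points, and one more if parity requires it. Take a path $P$ along all unreserved outer points. Let $K$ and $K^*$ be the sets of its first and last $k$ points. For each edge $e$ of $F^*$, take a path $P_e$ along the points of $e$, then $k+2$ reserved points, then the points of $K$. Use disjoint sets of reserved points for different $e$.

No kite of $P_e$ meets both $e$ and $K$, and $K$ is not an edge of $P_e$. So every edge of $P_e$ other than $e$ contains one of the reserved points of $P_e$. Hence all kites chosen so far are edge-disjoint, they use every edge of level $k$, and none has $K^*$ as an edge.

\emph{Step 3.} From the unused reserved points, form $\ceil{r/k}\leq2$ disjoint $(k+1)$-sets, called \emph{loose blocks}. Choose a set $R$ of $r$ edges inside the loose blocks, at most $k$ in each.

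Call an edge \emph{protected} if it is an edge or chord of a kite from Step~2, or lies in a loose block. Each point lies in $O(1)$ protected edges. Let $G_0$ consist of the edges that belong neither to $R$ nor to a kite chosen so far. Then $2k+1$ divides $|G_0|$.

\emph{Step 4.} The $j$-th entry of $\tau(G_0)$ is
\[
\binom mj\binom{n-m}{k-j}-O(n)=\frac{m^k}{k!}\bigl(w_j+O(\varepsilon)\bigr).
\]
Thus $\tau(G_0)=\sum_jy_j\tau(F_j)$ with $y_j=\frac{m^k}{k!}(x_j+O(\varepsilon))$. Let $\nu$ be the largest integer with $y_j-\nu\lambda x_j\geq B$ for all $j$. Then $\nu\lambda=\frac{m^k}{k!}(1+O(\varepsilon))$, so all these differences are $O(\varepsilon n^k)$. By Lemma~\ref{lem:cone}, $\tau(G_0)-\nu\tau(\Gamma)$ is a sum of $O(\varepsilon n^k)$ vectors of standard kites.

Place these kites in $N$ one at a time, preserving colors. Put each on a $(k+2)$-set that contains no protected edge, no $k$-subset of a $(k+2)$-set used earlier in this step, and no $(k-1)$-set that already lies in at least $\sqrt\varepsilon\,n$ of those sets. At any time, $O(\varepsilon n^k)$ edges and $O(\sqrt\varepsilon\,n^{k-1})$ sets of size $k-1$ are forbidden. They exclude $O(\sqrt\varepsilon\,n^{k+2})$ of the $(k+2)$-sets, while there are $\Omega(n^{k+2})$ such sets of each level. So every kite can be placed. The edges of these kites lie in $G_0$; let $G$ be the rest of $G_0$.

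\emph{Step 5.} Each $(k-1)$-set lies in $O(\sqrt\varepsilon\,n)$ edges of level less than $k$ that are missing from $G$. So condition (i) of Lemma~\ref{lem:keevash} holds. Condition (ii) holds for $f=\emptyset$ because $\tau(G)=\nu\tau(\Gamma)$. If $f\neq\emptyset$ has $a$ inner and $b$ outer points, then every edge containing $f$ has level between $a$ and $k-b$, so (ii) follows from Lemma~\ref{lem:gadget}(c). Partition $G$ into copies of $\Gamma$, and take all their kites.

Let $\F$ consist of the loose blocks and the blocks of all chosen kites.
\end{construction}

\begin{proposition}\label{prop:two}
The family $\F$ in Construction~\ref{con:two} is $k$-spreading and has $\ceil{\frac2{2k+1}\binom nk}$ blocks. If $r=0$, its kites form a perfect system on $N$.
\end{proposition}

\begin{proof}
The edge sets of the kites partition $[N]^k\setminus R$. Since $\ceil{r/k}=\ceil{2r/(2k+1)}$ for $0\leq r\leq2k$,
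\[
|\F|=2\cdot\frac{\binom nk-r}{2k+1}+\ceil{\frac rk}=\ceil{\frac2{2k+1}\binom nk}.
\]
It remains to show that a closed set $Y$ with $|Y|\geq k$ equals $N$.

First, $|Y\cap U|\geq k$. Suppose not. Then $Y$ contains no edge of level $k$ and, by Lemma~\ref{lem:gadget}(a), no edge of $G$. So any $k$-subset of $Y$ falls under one of three cases.
\begin{itemize}
\item It is an edge of a path from Step~2. Then $Y$ contains $K^*$, which is a protected member of $G_0$ and so belongs to $G$.
\item It belongs to $R$. Then $Y$ contains a loose block, and hence a $k$-subset of that block outside $R$. This is again a protected member of $G_0$, and so belongs to $G$.
\item It is an edge of a kite from Step~4. Then $Y$ contains a chord of that kite. The chord has level less than $k$, is not protected, and is not an edge of any kite from Step~4. So it belongs to $G$.
\end{itemize}
Each case is a contradiction.

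Next, $Y$ contains an edge $e$ of $F^*$. Otherwise $Y\cap U$ would be closed under the whole perfect system on $U$, including $F^*$. It would then equal $U$, which does contain the edges of $F^*$. Following $P_e$ and then $P$, we see that $Y$ contains all unreserved outer points. Hence $|Y|\geq n-m-O(1)\geq0.7n$.

Finally, suppose that some point $z$ is outside $Y$, and fix $g\in[Y]^{k-2}$. For each $y\in Y\setminus g$, the edge $g\cup\{y,z\}$ lies in a block $g\cup\{y,z,z'\}$, and $z'\notin Y$ because $Y$ is closed. Different points $y$ give different blocks. For a given $z'$, the edge $g\cup\{z,z'\}$ lies in at most two blocks of kites, and there are at most two loose blocks in all. Therefore
\[
|Y|-(k-2)\leq2(n-|Y|-1)+2.
\]
This gives $3|Y|\leq2n+k-2$, which contradicts $|Y|\geq0.7n$ for large $n$.
\end{proof}

\begin{theorem}\label{thm:fixed}
For each $k\geq2$ there is $n_0(k)$ such that, for all $n\geq n_0(k)$,
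\[
S(n,n-k-1)\leq\ceil{\frac2{2k+1}\binom nk}.
\]
\end{theorem}

\begin{proof}
Let $\varepsilon$ and $m_0$ be as in Construction~\ref{con:two}, and let $D=(2k+1)\,k!$. If $D$ divides $n$, then $2k+1$ divides $\binom nk$. By Lemma~\ref{lem:seed}, there is a perfect system on $m_1\geq\max\{m_0,10D/\varepsilon\}$ points. For $s\geq1$, put
\[
J_s=\bigl[(4-\varepsilon/2)^sm_1,\ (4+\varepsilon/2)^sm_1\bigr].
\]
We claim that Construction~\ref{con:two} applies to every integer $n\in J_s$. For $s=1$, take $m=m_1$.

Assume the claim for $s$. By Proposition~\ref{prop:two}, there is a perfect system on $m$ points for every multiple $m$ of $D$ in $J_s$. Given an integer $n\in J_{s+1}$, there is a real $\xi\in J_s$ with $|n-4\xi|\leq\varepsilon\xi/2$. The interval $J_s$ has length at least $\varepsilon m_1\geq D$, so it contains a multiple $m$ of $D$ with $|m-\xi|\leq D$. Then
\[
|n-4m|\leq\varepsilon(m+D)/2+4D\leq\varepsilon m,
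\]
which proves the claim for $s+1$.

Consecutive intervals $J_s$ overlap once $s$ is large, so they cover all large integers. Proposition~\ref{prop:two} now gives the bound.
\end{proof}

\subsection{Comparison of Upper Bounds}

A covering design is \emph{connected} if any two blocks are joined by a chain of blocks in which consecutive members share $k$ points. A connected $(n,k+1,k)$-covering design is $k$-spreading, and one exists with at most $2C(n,k+1,k)-1$ blocks \cite{fr}, \cite{ckmr}. Theorem~\ref{thm:uniform} replaces this factor of two by $1+O(1/k)$. A factor of $1+o(1)$ was obtained in \cite{hsr} under the assumption that $d=o(\sqrt n)$, or that $k=o(\sqrt n)$ and $k\to\infty$.

For fixed $k$, the best bound in \cite{hsr} is $(\frac1k+o(1))\binom nk$. Theorem~\ref{thm:fixed} lowers the leading constant for every $k\geq2$. Both of our bounds are meant for large parameters, and we do not claim to improve the numerical bounds for short codes tabulated in \cite{hsr}.

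\section{Lower Bounds on $S(n,t)$}\label{sec:lower}

The next bound is that of \cite[Theorem~20]{bbm}; its asymptotic form appears already in \cite{hsr}. We include the short proof, which also explains the role of kites.

\begin{theorem}\label{thm:lower}
For all $1\leq k\leq n-2$,
\[
S(n,n-k-1)\geq\ceil{\frac2{2k+1}\binom nk}.
\]
\end{theorem}

\begin{proof}
Let $\F\subseteq[N]^{k+1}$ be $k$-spreading. No $k$-set is closed, so each lies in a block. Give each $k$-set weight one, and divide this weight equally among the blocks that contain it. No block is closed either, so each block shares a $k$-subset with another block. Each block therefore receives weight at most $k+1/2$, and $\binom nk\leq(k+1/2)|\F|$.
\end{proof}

Combining this with Theorem~\ref{thm:fixed} gives the exact value.

\begin{corollary}\label{cor:exact}
For each $k\geq2$ and all sufficiently large $n$,
\[
S(n,n-k-1)=\ceil{\frac2{2k+1}\binom nk}.
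\]
\end{corollary}

The condition $k\geq2$ is needed, since $S(n,n-2)=n-1$ \cite{hsr}. For fixed $k$, R\"odl's theorem \cite{rodl} says that \eqref{trivial} is asymptotically tight. Hence, for fixed $k\geq2$,
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{S(n,n-k-1)}{T(n,n-k,n-k-1)}=1+\frac1{2k+1}.
\end{equation}
So the term $132/k$ in Theorem~\ref{thm:uniform} cannot be replaced by $o(1/k)$.

\section{On the Schwartz-Vardy Conjecture}\label{sec:conj}

The SE number counts checks of minimum weight, whereas $\rho(\C)$ allows checks of any weight. The next lemma shows that heavier checks never help. It rests on the familiar fact that a union of stopping sets is a stopping set \cite{di}. In our terms, if $Y_1$ and $Y_2$ are closed, then so is $Y_1\cap Y_2$. Indeed, if
\[
A\setminus(Y_1\cap Y_2)=(A\setminus Y_1)\cup(A\setminus Y_2)
\]
is a single point, then so is one of the two sets on the right.

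\begin{lemma}\label{lem:shrink}
Let $\F$ be a $k$-spreading family of subsets of $N$, and let $A\in\F$ have at least $k+2$ points. Then there is $A'\in[A]^{k+1}$ such that $(\F\setminus\{A\})\cup\{A'\}$ is $k$-spreading.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the collection of proper subsets of $N$ that have at least $k$ points and are closed under $\F\setminus\{A\}$. No member of $\mathcal Y$ is closed under $\F$, so each misses exactly one point of $A$.

Suppose that $Y_1,Y_2\in\mathcal Y$ miss different points of $A$. The set $Y_1\cap Y_2$ is closed under $\F\setminus\{A\}$, is a proper subset of $N$, and has at least $|A|-2\geq k$ points. So it belongs to $\mathcal Y$. But it misses two points of $A$, a contradiction.

Hence there is $a\in A$ with $A\setminus Y=\{a\}$ for all $Y\in\mathcal Y$; if $\mathcal Y$ is empty, any $a$ will do. Let $A'$ be any $(k+1)$-subset of $A$ containing $a$. Then $|A'\setminus Y|=1$ for all $Y\in\mathcal Y$, so no member of $\mathcal Y$ is closed under the new family.
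\end{proof}

\begin{theorem}\label{thm:main}
For every linear $[n,k,d]$ MDS code $\C$ with $1\leq k<n$,
\[
\rho(\C)=S(n,d-2).
\]
In particular, $\rho(\C)$ depends only on $n$ and $d$.
\end{theorem}

\begin{proof}
Let $N$ be the set of coordinates. The dual code $\C^\perp$ is MDS with minimum distance $k+1$, and every $(k+1)$-subset of $N$ is the support of one of its codewords \cite[Ch.~11]{ms}.

For a matrix $H$ with rows in $\C^\perp$, let $\F(H)$ be the family of supports of its nonzero rows. A set $X$ is a stopping set exactly when $N\setminus X$ is closed under $\F(H)$. Also, $1\leq|X|\leq d-1$ exactly when $k\leq|N\setminus X|<n$. Thus $s(H)\geq d$ if and only if $\F(H)$ is $k$-spreading.

Let $H$ be a parity-check matrix with $\rho(\C)$ rows and $s(H)=d$. Every member of $\F(H)$ has at least $k+1$ points. Applying Lemma~\ref{lem:shrink} to the larger members, one at a time, gives a $k$-spreading family of at most $\rho(\C)$ sets of size $k+1$. Hence $S(n,d-2)\leq\rho(\C)$.

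The reverse inequality is part of \eqref{sandwich}, and we recall the argument. Take a smallest $k$-spreading family of $(k+1)$-sets, and form $H$ from one dual codeword supported on each member. Then $s(H)\geq d$. The null space of $H$ contains $\C$ and has minimum distance at least $s(H)$, so by the Singleton bound it equals $\C$. Thus $H$ is a parity-check matrix for $\C$ with $S(n,d-2)$ rows and $s(H)=d$.
\end{proof}

The last matrix in the proof has all its rows of weight $k+1$. So among the Tanner graphs for $\C$ with no nonempty stopping set smaller than $d$, a single graph minimizes both the number of check nodes and the number of edges.

Every result on SE numbers is now a result on stopping redundancy.

\begin{corollary}
Let $\C$ be a linear $[n,k,d]$ MDS code with $1\leq k<n$. Then
\[
1\leq\frac{\rho(\C)}{T(n,d-1,d-2)}\leq1+\frac{132}k.
\]
Along a sequence of such codes with $n\to\infty$, this ratio tends to $1$ if and only if $k\to\infty$. If $k\geq2$ and $n$ is sufficiently large in terms of $k$, then
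\[
\rho(\C)=\ceil{\frac2{2k+1}\binom nk}.
\]
\end{corollary}

\begin{proof}
The displayed statements follow from \eqref{sandwich}, Theorems~\ref{thm:uniform} and~\ref{thm:main}, and Corollary~\ref{cor:exact}. If $k$ does not tend to infinity, it is constant along a subsequence. There the ratio has a limit greater than $1$, by \eqref{ratio} if $k\geq2$, and because it equals $(n-1)/\ceil{n/2}$ if $k=1$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The stopping redundancy of an MDS code is a purely combinatorial quantity. For fixed $k$ and large $n$ its value is now known. For $k\to\infty$, finding its asymptotic value is equivalent to finding that of $T(n,d-1,d-2)$, which is open in general, even for $d=5$.

Some finer questions remain. We have not tried to optimize the constant $132$; the case $k=1$ shows that it cannot be taken below $1$. We also give no useful bound on $n_0(k)$, which depends on general decomposition theorems. Some threshold is needed, since $S(5,2)=5$ \cite{hsr} while the formula gives $4$. Finally, we do not know whether $S(n,t)=T(n,t+1,t)$ for each fixed $t\geq4$ and all large $n$, as is the case for $t\leq3$ \cite{hs07}, \cite{hsr}.

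\appendices

\section{Proof of Lemma~\ref{lem:cone}}\label{app:cone}

By \eqref{tau}, the equation $w=\sum_jx_j\tau(F_j)$ reads
\[
w_j=(2k+1-2j)x_j+2(j+1)x_{j+1},\qquad0\leq j<k,
\]
with $x_k=0$. We show by descending induction that $0<x_j\leq w_j/(2k+1-2j)$. This is clear for $j=k-1$. If it holds for $j+1$, then the identity $(j+1)w_{j+1}=(k-j)w_j/3$ gives
\[
0<2(j+1)x_{j+1}\leq\frac{2(k-j)}{3\bigl(2(k-j)-1\bigr)}\,w_j<w_j,
\]
and so it holds for $j$.

For the second assertion, let $\Lambda$ be the group of integer vectors whose coordinate sum is divisible by $2k+1$. The vectors of the standard kites lie in $\Lambda$. They generate it, because $\tau(F_0)=(2k+1)\uu_0$ and $\tau(F'_j)-\tau(F_j)=\uu_j-\uu_{j-1}$.

For $v=\sum_jy_j\tau(F_j)\in\Lambda$, the vector
\[
v'=v-\sum_j\lfloor y_j\rfloor\tau(F_j)
\]
lies in $\Lambda$ and in a fixed bounded region. So it takes only finitely many values. For each value, fix a representation as an integer combination of vectors of standard kites. Some positive multiple of each $\tau(F'_j)$ is an integer combination of $\tau(F_0),\ldots,\tau(F_{k-1})$, so we may arrange that the coefficients of the $\tau(F'_j)$ are nonnegative.

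Let $B$ be an integer bounding the absolute values of all coefficients in these finitely many representations. If all $y_j\geq B$, then adding $\sum_j\lfloor y_j\rfloor\tau(F_j)$ to the representation of $v'$ expresses $v$ with nonnegative integer coefficients. \qed

\section{Proof of Lemma~\ref{lem:gadget}}\label{app:gadget}

Call an edge-disjoint union of standard kites a \emph{funnel} if it has property (a). A union of funnels on disjoint point sets is a funnel.

We can \emph{attach} a standard kite $F$ to a funnel $\Phi$ in two situations. If $F$ has a chord of level $k$, we add $F$ on new points. If $F$ has a chord of the same level as some edge of $\Phi$, we identify the chord with that edge, preserving colors, and take the other two points of $F$ to be new. In both cases every edge of $F$ contains a new point, so the union is edge-disjoint. It is again a funnel, because a closed set containing an edge of $F$ contains the chosen chord.

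The core of $F'_j$ has at least two outer points, so $F'_j$ has a chord of level $j+1$. Its edges have levels $j-1$ and $j$. Starting from the empty funnel, we can therefore attach $F'_{k-1},F'_{k-2},\ldots,F'_1$ in this order. The resulting funnel $\Phi_0$ has edges of every level $0,\ldots,k-1$. Hence every standard kite can be attached to any funnel that contains $\Phi_0$.

For each standard kite $F$, let $\Phi_F$ be a copy of $\Phi_0$ with $F$ attached. Let $\Gamma_0$ be the disjoint union of all the $\Phi_F$ and two further copies of $\Phi_0$. If $\lambda$ is a large multiple of $2k+1$, then Lemma~\ref{lem:cone} shows that $\lambda w-\tau(\Gamma_0)$ is a sum of vectors of standard kites. Attach these kites to one of the two further copies of $\Phi_0$, leaving the other untouched, and call the result $\Gamma$. Then (a) and (b) hold.

For (c), let $L$ be the group generated by the vectors $\deg_\Gamma(g)$, where $g$ has $a$ inner and $b$ outer points. If $g$ is such a set of points in a standard kite $F$, then $\deg_F(g)\in L$. To see this, view $g$ inside $\Phi_F$, where
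\[
\deg_\Gamma(g)=\deg_F(g)+\deg_{\Phi_0}(g).
\]
The last term is zero if $g$ contains a new point of $F$. Otherwise it is the degree vector in $\Gamma$ of the corresponding set in the untouched copy of $\Phi_0$.

Now let $j$ be as in (c). The core of $F_j$ has $j\geq a$ inner points and $k-j\geq b$ outer points, so it contains a set $g$ with $a$ inner and $b$ outer points. Let $A$ be a block of $F_j$, and let the vector $v$ count, by level, the $k$-subsets of $A$ that contain $g$. Then
\[
2v-\uu_j=\deg_{F_j}(g)\in L.
\]
Choose $x\in g$, and form the kite with core $A\setminus\{x\}$ whose tips are $x$ and a new point of the same color. This is a copy of $F_j$ if $x$ is outer, and of $F'_j$ if $x$ is inner. Its edges that contain $g$ are exactly the $k$-subsets of $A$ that contain $g$. Hence $v\in L$, and therefore $\uu_j\in L$. \qed

\end{document}
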